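# A short proof that infinite fields definable in t-minimal theories are large

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson proved that every field definable in a t-minimal theory is finite or large. His proof constructs a definable field topology and establishes generic continuity for it. We give a short direct proof that uses no topology on the field and no continuity. The key fact is that a definable subset of $K^n$ of full dimension has a point such that every polynomial curve of bounded degree through that point returns to the set infinitely often. For lines this is a dimension count, and a one-line identity reduces curves to lines.

## 1. Introduction

"Definable" means definable with parameters in a power of the home sort. A one-sorted theory is *t-minimal* [4] if its models $M$ carry a Hausdorff topology, with a definable family of basic open sets, such that a definable subset of $M$ is infinite exactly when it has nonempty interior.

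A field $K$ is *large* [6] if every $f\in K[x,y]$ that has a zero in $K^2$ at which $f_y=\partial f/\partial y$ does not vanish has infinitely many zeros in $K^2$.

**Theorem** (Johnson [3, Theorem 1.1]). *Every field definable in a t-minimal theory is finite or large.*

**Previous work.** The o-minimal case follows from Pillay's theorem [5] that infinite definable fields are real closed or algebraically closed. To my knowledge, the only proof of the general theorem is in [3]. It starts from the dimension theory of [2]. Even in its shortest form [3, Remark 12.3], it then needs:

- a lemma on products, proved using mutually indiscernible arrays, a cloning lemma and a lemma on multiplicities (Appendix B);
- a canonical topology on definable abelian groups, with its definability and its compatibility with products (§§9–10);
- local dimension and generic continuity for this topology (§11);
- Hausdorffness, and continuity of the field operations (§12);
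- a weak form of henselianity, which implies largeness (§§2–3).

**What is new.** We prove the theorem in full generality, with two main simplifications.

1. Proposition 3, an elementary statement about polynomial curves, replaces the canonical topology, local dimension, generic continuity and henselianity.
2. The only consequence of the lemma on products that we need is Lemma 2, which is the case of [3, Lemma 10.6] for the group $K^n$. We prove it directly, so Appendix B of [3] is not needed.

The proof occupies Sections 3 and 4 and assumes no result of [3]. Like Johnson's proof, it starts from the basic properties of dimension. We prove these too, in a short appendix, so the paper relies only on textbook algebra and model theory. The Hausdorff assumption is never used. We do not reprove the further theorems of [3] about topologies on groups and fields.

**What is borrowed.** The change of coordinates by parabolas and the use of Tschirnhaus transformations in Section 4 come from [3, §§2–3]. Minimizing the size of finite fibres is a device used for other purposes in [3, Proposition 9.3] and [1, §2]. The last step of Lemma 2 is as in [3, Lemmas 10.4 and 10.6]. The appendix follows the plan of [2, §2].

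## 2. Dimension

If a polynomial over a field has infinitely many zeros in an elementary extension, then it has infinitely many zeros in the field. We may therefore work in a monster model $M$ of the t-minimal theory.

**Fact 1** ([2, §2]; proved in the appendix). *Each nonempty definable set $X$ has a dimension $\dim X\in\mathbb N$ such that, with $\dim\varnothing=-\infty$, the following hold.*

- **(D1)** *$\dim X>0$ if and only if $X$ is infinite.*
- **(D2)** *$\dim(X\cup Y)=\max(\dim X,\dim Y)$ and $\dim(X\times Y)=\dim X+\dim Y$.*
- **(D3)** *Let $h:X\to Y$ be definable. If all fibres have dimension at most $k$, then $\dim X\le k+\dim Y$. If all fibres are finite, then $\dim h(X)=\dim X$.*
- **(D4)** *A definable subset of $M^d$ has dimension $d$ if and only if it has nonempty interior.*
- **(D5)** *If $\dim X=d\ge0$, then some definable $A\subseteq X$ of dimension $d$ has a definable map to $M^d$ whose fibres have bounded finite size.*

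We often use (D3) as a *pigeonhole principle*: if $X\neq\varnothing$, then some fibre of $h$ has dimension at least $\dim X-\dim Y$.

Fix an infinite definable field $K$. Call a subset of $K^n$ *big* if it is definable and has the same dimension as $K^n$.

## 3. Polynomial curves return to big sets

**Lemma 2.** *If $S\subseteq K^n$ is big, then $u+Z-Z\subseteq S$ for some $u\in K^n$ and some big $Z\subseteq K^n$.*

*Proof.* Put $d=\dim K^n$. By (D5) there are a big set $A\subseteq K^n$, a definable map $\pi:A\to M^d$, and an integer $k$ bounding the sizes of its fibres. Choose $A,\pi,k$ with $k$ least. For $x\in A$, let $[x]$ be the fibre of $\pi$ containing $x$. Then
$$
\dim\{x\in B:[x]\not\subseteq B\}<d\quad\text{for every definable }B\subseteq A, \tag{1}
$$
because $\pi$ is at most $(k-1)$-to-one on this set.

Apply pigeonhole to the map $A\times A\times S\to K^n$ given by $(x,y,s)\mapsto s-x+y$. This gives $c\in K^n$ such that
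$$
R=\{(x,y)\in A\times A: c+x-y\in S\}
$$
has dimension $2d$. Put
$$
R_1=\{(x,y)\in R:[x]\times\{y\}\subseteq R\},\qquad
R_2=\{(x,y)\in R_1:\{x\}\times[y]\subseteq R_1\}.
$$
By (1), the fibres of $R\setminus R_1$ over the second coordinate have dimension less than $d$. So do the fibres of $R_1\setminus R_2$ over the first coordinate. By (D3) both sets have dimension less than $2d$, and hence $\dim R_2=2d$.

By (D3) and (D4), the image of $R_2$ under $\pi\times\pi$ contains a product $U\times V$ of nonempty definable open subsets of $M^d$. By the same two properties, $X=\pi^{-1}(U)$ and $Y=\pi^{-1}(V)$ are big. Since $[x]\times[y]\subseteq R$ for every $(x,y)\in R_2$, we have $X\times Y\subseteq R$. That is, $c+X-Y\subseteq S$.

Finally, apply pigeonhole to subtraction $X\times Y\to K^n$. This gives $\delta$ such that $Z=X\cap(Y+\delta)$ is big. With $u=c+\delta$,
$$
u+Z-Z=c+Z-(Z-\delta)\subseteq c+X-Y\subseteq S.\qquad\blacksquare
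$$

The *degree* of a tuple of polynomials is the largest degree of an entry.

**Proposition 3.** *Let $S\subseteq K^n$ be big and let $e\ge1$. There is $u\in S$ such that, for every $F\in K[t]^n$ of degree at most $e$ with $F(0)=u$, we have $F(t)\in S$ for infinitely many $t\in K$.*

*Proof.* First let $e=1$. Take $u$ and $Z$ from Lemma 2; in particular $u\in S$. Write $F(t)=u+tv$. By pigeonhole, the map
$$
Z\times K\to K^n,\qquad (z,t)\mapsto z-tv
$$
has a fibre of dimension at least $\dim K>0$. This fibre is infinite, and its points have distinct $t$-coordinates. Fix one of them, $(z_0,t_0)$. Every $(z,t)$ in the fibre satisfies $F(t-t_0)=u+z-z_0\in S$, as required.

For general $e$, let $W\cong K^{ne}$ be the space of $p\in K[w]^n$ of degree less than $e$, and put
$$
S'=\{(p,z)\in W\times K: p(z)\in S\}.
$$
Replacing the constant term of $p$ by $p(z)$ gives a definable bijection from $S'$ to $S\times K^{n(e-1)+1}$. So $S'$ is big in $K^{ne+1}$. Let $(p,z)\in S'$ be the point given by the case $e=1$, and put $u=p(z)\in S$.

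Suppose $F$ has degree at most $e$ and $F(0)=u$. Then $F(w-z)-p(w)$ vanishes at $w=z$, so it equals $(w-z)q(w)$ for some $q\in W$. Substituting $w=z+t$ gives
$$
F(t)=(p+tq)(z+t).
$$
Thus $F(t)\in S$ exactly when $(p,z)+t(q,1)\in S'$. By the choice of $(p,z)$, this holds for infinitely many $t$. $\blacksquare$

## 4. Proof of the theorem

Let $f\in K[x,y]$ have a zero in $K^2$ at which $f_y\ne0$. We must find infinitely many zeros. After a translation, $f(0,0)=0\ne f_y(0,0)$. By the product rule, an irreducible factor of $f$ vanishing at the origin has the same property. So we may assume that $f$ is irreducible.

**Lemma 4.** *There are $a,b\in K$ and $c\in K^\times$ such that $g(x,t)=c^{-1}f(x,ax^2+bx+t)$ is monic in $x$ and $g(x,0)$ has no multiple root in $K^{\mathrm{alg}}$.*

*Proof.* First let $a,b$ be independent indeterminates over $K$. Write $f=\sum f_{ij}x^iy^j$, and let $n$ be the largest value of $i+2j$ with $f_{ij}\neq0$. Then $f(x,ax^2+bx+t)$ has degree $n$ in $x$, with leading coefficient $c(a)=\sum_{i+2j=n}f_{ij}a^j\ne0$.

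Suppose that $r\in K(a,b)^{\mathrm{alg}}$ is a multiple root of $f(x,ax^2+bx)$. With $s=ar^2+br$ and $m=2ar+b$, this says
$$
f(r,s)=0,\qquad f_x(r,s)+mf_y(r,s)=0 .
$$
We have $r\ne0$, since $f_x(0,0)+bf_y(0,0)\ne0$. Hence $K(r,s,m)$ contains $a=(mr-s)/r^2$ and $b=m-2ar$, and has transcendence degree $2$ over $K$.

If $f_y(r,s)\neq0$, then $m\in K(r,s)$, where $f(r,s)=0$. If $f_y(r,s)=0$, then $r$ and $s$ are algebraic over $K$, because $f$ and $f_y$ are coprime. In both cases the transcendence degree is at most $1$, a contradiction.

So the discriminant of $f(x,ax^2+bx)$ is a nonzero polynomial in $a,b$. As $K$ is infinite, we can specialize $a,b$ in $K$ so that neither this discriminant nor $c(a)$ vanishes. $\blacksquare$

The substitution $(x,t)\mapsto(x,ax^2+bx+t)$ is a bijection of $K^2$, so it suffices to find infinitely many zeros of $g$.

Let $n=\deg_xg$. Let $N(t)$ be the companion matrix of $g$, an $n\times n$ matrix over $K[t]$ with characteristic polynomial $g(x,t)$. The eigenvalues $r_1,\dots,r_n\in K^{\mathrm{alg}}$ of $N(0)$ are distinct, and we may take $r_1=0$.

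Using coefficients, identify the polynomials of degree less than $n$ with $K^n$, and likewise the monic polynomials of degree $n$. For $P\in K[x]$ of degree less than $n$, put
$$
F_P(t)=\det\bigl(\lambda I-P(N(t))\bigr).
$$
This is monic of degree $n$ in $\lambda$, so we regard it as an element of $K[t]^n$. Its degree in $t$ is bounded by some $e\ge1$ independent of $P$. Also
$$
F_P(0)=\prod_{i=1}^n\bigl(\lambda-P(r_i)\bigr).
$$
The definable map $P\mapsto F_P(0)$ has finite fibres, because $P$ is determined by its values at the $n$ distinct points $r_i$.

For each $i\ge2$, the condition $P(r_i)=P(0)$ defines a $K$-linear subspace of $K^n$. It is proper, since it omits $P=x$. It is therefore definably isomorphic to some $K^j$ with $j<n$, and is not big. So the complement $\Omega$ of the union of these subspaces is big. By (D3), so is
$$
S=\{F_P(0):P\in\Omega\}.
$$
Every polynomial $F_P(0)$ in $S$ has a simple root in $K$, namely $P(0)$.

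By Proposition 3, there is $P\in\Omega$ such that $F_P(t)\in S$ for infinitely many $t\in K$. For each such $t$, the matrix $P(N(t))$ has a simple eigenvalue in $K$. The corresponding eigenspace is a line in $K^n$. The matrix $N(t)$ commutes with $P(N(t))$, so it maps this line into itself. Hence $N(t)$ has an eigenvalue $x\in K$, which means that $g(x,t)=0$.

Thus $g$ has infinitely many zeros in $K^2$, and $K$ is large. $\blacksquare$

## Appendix. Proof of Fact 1

These results are due to Johnson [2], and a reader who knows them can skip this appendix.

Parameter sets are small, and we name any parameters needed to define the topology. We write $a\equiv_C b$ when $a$ and $b$ have the same type over $C$. A tuple is *independent over $C$* if no coordinate is algebraic over $C$ together with the other coordinates. We do not assume that $\operatorname{acl}$ satisfies exchange.

We use t-minimality through the following observation.

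> $(*)$ Let $b\in M$, and let $(C_i)$ be a small family of parameter sets with $b\notin\operatorname{acl}(C_i)$ for each $i$. Then $b$ has a basic open neighbourhood $U$ such that $b'\equiv_{C_i}b$ for all $b'\in U$ and all $i$.

Indeed, let $D\ni b$ be definable over some $C_i$. The $C_i$-definable set $D\setminus\operatorname{int}D$ has empty interior, so it is finite and omits $b$. Thus any finitely many such $D$ contain a common basic neighbourhood of $b$. By saturation, all of them do. Note that $U$ is infinite and definable, so it is not small.

**Lemma A.** *For a $C$-definable set $D\subseteq M^n$, the following are equivalent:*

1. *$D$ has nonempty interior;*
2. *$D$ contains a product of $n$ infinite sets;*
3. *$D$ contains a tuple independent over $C$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. The implication (1)⇒(2) is clear.

(2)⇒(3). Each dependent tuple lies in a $C$-definable set that has boundedly many points on every line in some fixed coordinate direction. Such a set contains $O(k^{n-1})$ points of any product of $n$ sets of size $k$. So finitely many such sets cannot cover $D$, and saturation gives (3).

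(3)⇒(1). Let $a\in D$ be independent over $C$, and let $\Sigma\subseteq D$ be the set of realizations of $\operatorname{tp}(a/C)$. Suppose that $E_1\times\dots\times E_n\subseteq\Sigma$, with all factors countable and $E_i=\{a_i\}$. Then $a_i\notin\operatorname{acl}(Cc)$ for every $c$ in the product of the other factors. By $(*)$, we can replace $E_i$ by a basic open neighbourhood of $a_i$ and stay inside $\Sigma$.

Start from $\{a\}$ and do this for $i=1,\dots,n$ in turn. After each step but the last, shrink the new factor to a countably infinite set. We obtain $E_1\times\dots\times E_{n-1}\times U\subseteq D$, with each $E_j$ infinite and $U$ a nonempty basic open set. By induction, the definable set $\{x:\{x\}\times U\subseteq D\}$ has nonempty interior. Hence so does $D$. $\blacksquare$

A *basis* of a tuple $a$ over $C$ is a minimal subtuple $a'$ with $a\in\operatorname{acl}(Ca')$. By minimality, a basis is independent over $C$.

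**Lemma B.** *If $a\in M^n$ is independent over $C$ and interalgebraic over $C$ with $b\in M^m$, then $n\le m$.*

*Proof.* We first rule out the case $n=2$, $m=1$. For $b'\equiv_Cb$, put
$$
E(b')=\{c\in M: cb'\equiv_C a_1b\ \text{ or }\ cb'\equiv_C a_2b\}.
$$
These sets are finite and all have the same size, and $b'\in\operatorname{acl}(C\cup E(b'))$.

Independence of $a$ gives $b\notin\operatorname{acl}(Ca_i)$ for $i=1,2$. So $b\notin\operatorname{acl}(Cc)$ for every $c\in E(b)$. Apply $(*)$ to these sets $Cc$ to get $U$. Every $b'\in U$ satisfies $E(b)\subseteq E(b')$, and therefore $E(b)=E(b')$. Thus $U$ lies in the small set $\operatorname{acl}(C\cup E(b))$, a contradiction.

Now use induction on $m$, the case $m=0$ being trivial. Let $a'$ be a basis of $a$ over $Cb_1$. It is interalgebraic with $(b_2,\dots,b_m)$ over $Cb_1$, so $|a'|\le m-1$. If $a'$ omitted two coordinates of $a$, then, over $C$ together with the other $n-2$ coordinates, these two would form an independent pair interalgebraic with $b_1$. We have ruled this out. Hence $n\le|a'|+1\le m$. $\blacksquare$

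Define $\dim(a/C)$ to be the length of a basis of $a$ over $C$. By Lemma B, this is well defined and invariant under interalgebraicity over $C$. Any subtuple $a'$ with $a\in\operatorname{acl}(Ca')$ contains a basis. So $\dim(a/C)$ cannot increase when $C$ grows, and concatenating bases gives
$$
\dim(ab/C)\le\dim(a/Cb)+\dim(b/C). \tag{2}
$$

For a nonempty $C$-definable set $X$, put $\dim X=\max_{a\in X}\dim(a/C)$. Let $a$ attain the maximum $d$, and let $\pi$ be a coordinate projection to $M^d$ such that $\pi(a)$ is a basis of $a$. A formula witnessing $a\in\operatorname{acl}(C\pi(a))$ gives a $C$-definable set $A$, with $a\in A\subseteq X$, on which the fibres of $\pi$ have bounded finite size.

By Lemma A, $\pi(A)$ has nonempty interior, and so it contains an independent tuple over any $C'\supseteq C$. A preimage of this tuple in $A$ has dimension $d$ over $C'$. Therefore $\dim X$ does not depend on $C$, and (D5) holds.

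Choose $A'$ and $\pi'$ in the same way for a nonempty $C$-definable set $Y$. Then $\pi(A)\times\pi'(A')$ has nonempty interior, and the same argument gives $\dim(X\times Y)\ge\dim X+\dim Y$. The reverse inequality follows from (2), and the rule for unions is immediate. This proves (D2).

The first part of (D3) follows from (2) with $b=h(a)$. The second part is invariance under interalgebraicity. Property (D4) is Lemma A. Finally, (D1) holds because, by saturation, a $C$-definable set is infinite exactly when it has a point that is not algebraic over $C$. $\blacksquare$
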